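# Parameterized Capacitated Vertex Cover, Simplified

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Capacitated Vertex Cover we must cover the edges of a graph with $k$ vertices, each of which can take only a prescribed number of edges. Lampis and Vasilakis recently proved three principal results on its parameterized complexity. We give a short, elementary proof of each, at full strength.

1. A $k^{o(k)}n^{O(1)}$ algorithm would falsify the ETH. We obtain this from a direct reduction that maps a 3-CNF formula with $m$ clauses to an instance with $k=O(m/\log m)$.
2. For every fixed maximum capacity $C\ge3$ and maximum degree $\Delta\ge3$, improving the base in $(C+1)^{\mathrm{pw}}$ or in $(\lfloor\Delta/2\rfloor+1)^{\mathrm{pw}}$ is equivalent to falsifying the pw-SETH. Our hardness construction needs only cliques and stars.
3. The problem can be solved in time $(\lfloor\Delta/2\rfloor+1)^{\mathrm{tw}}n^{O(1)}$. Our algorithm treats all vertices alike and needs no fast convolution.

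Apart from textbook facts about decompositions, the only result we import is the Sparsification Lemma.

## 1 Introduction

An instance of Capacitated Vertex Cover (CVC) is a graph $G$, a capacity $\operatorname{cap}(v)\in\mathbb N$ for each vertex, and a budget $k$. We seek at most $k$ vertices among which the edges can be distributed, so that each edge goes to one of its endpoints and no vertex $v$ receives more than $\operatorname{cap}(v)$ edges.

Dynamic programming solves CVC in time $k^{O(k)}n^{O(1)}$ [6, 7], and in time $(C+1)^{\mathrm{tw}}n^{O(1)}$ when capacities are at most $C$ [18]. Lampis and Vasilakis [14] gave matching conditional lower bounds for both algorithms. They also determined the right base for graphs of maximum degree $\Delta$.

**Main Results.** The proofs in [14] rest on a fair amount of machinery. We show that little of it is needed.

For the natural parameter, the original proof imports three results: the hardness of a bounded-occurrence form of 1-in-3-SAT, a grouping lemma (both from [13]), and Lindström's detecting families [15]. Our proof (Theorem 2) starts from an arbitrary 3-CNF formula. We group its clauses arbitrarily and check only that groups agree on their shared variables. These checks compare two bits, so a greedy edge coloring and a matrix with a three-line analysis suffice to compress them.

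For the pw-SETH equivalence, the original hardness proof starts from a promise CSP with monotone multi-assignments [12]. It uses two kinds of variable rows, a reordered alphabet, chains of odd cycles, and an analysis of how a value can drift along a row. The case $\Delta=3$ is handled separately. The underlying difficulty is that a capacity enforces only an inequality between two values. We remove it by encoding assignments as words that all have the same sum, so that coordinatewise inequality implies equality. Nothing can drift, and one reduction from 3-SAT covers every $C$ and $\Delta$ (Lemma 4). One reduction back to 3-SAT then covers both converse implications (Lemma 5).

For treewidth, the original algorithm combines three kinds of counters, a marking scheme, and a general convolution theorem [19]. We instead write the weight of a vertex, as a function of its in-degree, as a sum of $\lfloor\Delta/2\rfloor+1$ geometric sequences. The problem becomes a sum over vertex colorings, for which join nodes are entrywise products (Theorem 7).

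Two manuscripts from October 2026 announce that the ETH is false; see [11] for an account. If they are correct, any statement of the form "unless the ETH fails" is vacuous. We do not use them, and we state the first result as an unconditional reduction, which keeps its meaning either way. The other two results are an equivalence and an algorithm, so they assume no hypothesis.

**Related Work.** The closest work is [14], from which we keep several ideas. In Section 3 these are the plan of compressing tests on groups of logarithmic size and the use of a capacity to demand selected neighbors. In Section 4 they are the hub of capacity $r$ and degree $2r$, and the counters that change meaning halfway, which [14] bases on an approach of Jansen and Nederlof [9].

The matrices of Lemma 1 are due, up to the base case, to Chang and Weldon [3]. They are signed relatives of the coin-weighing matrices of [2, 15], which were used for lower bounds in [1, 10, 13].

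Encoding blocks of variables to change the base of an exponential goes back to [16], and fixed-weight encodings appear in [4]. Our way of grouping variables along a path decomposition, and of writing a computation as a narrow formula, follows Lampis [12]. Vertex splitting is folklore.

Lemma 6 is a modular form of the classical power-sum representations of Prony, Gauss and Sylvester, proved by Hensel lifting. We use it in the spirit of holographic transformations [20] and of algorithms based on Waring rank [17].

## 2 Preliminaries

Graphs are simple, $[n]=\{1,\dots,n\}$, and $O^*$ hides polynomial factors. As in [14], capacities are non-negative integers. A *solution* is a vertex set that can cover all edges within its capacities, and its members are *selected*.

Directing each edge to the vertex that covers it gives an equivalent formulation. An orientation is *feasible* if every $v$ has in-degree at most $\operatorname{cap}(v)$. Its *size* is the number of vertices of positive in-degree. We seek a feasible orientation of size at most $k$.

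A vertex is *free* if its capacity equals its degree. To *force* a vertex, we attach a leaf of capacity $0$ and raise the vertex's capacity by one. It then lies in every solution and retains its former capacity for its other edges. The leaf never needs to be selected.

**Treewidth and pathwidth.** We use the standard definitions [5]. Whenever a running time involves $\mathrm{tw}$ or $\mathrm{pw}$, a decomposition of that width is part of the input. A tree decomposition can be made *nice* in polynomial time without increasing its width. It then has empty root and leaf bags, and its other nodes introduce a vertex, introduce an edge, forget a vertex, or join two equal bags. Each edge is introduced once.

Given a path decomposition of width $p$, we can color each vertex greedily at its first bag. This uses at most $p+1$ colors, and vertices sharing a bag get different colors. We call this the *greedy coloring*.

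**ETH and pw-SETH.** The ETH asserts that, for some $\delta>0$, 3-SAT on $n$ variables has no $O^*(2^{\delta n})$ algorithm. By the Sparsification Lemma [8], it implies that 3-SAT on $m$ clauses has no $2^{o(m)}$ algorithm.

The pw-SETH [12] asserts that for no $\varepsilon>0$ can 3-SAT be solved in time $O^*((2-\varepsilon)^{\mathrm{pw}})$. The width refers to the primal graph, in which two variables are adjacent if they share a clause. Throughout, we assume that no clause is empty.

## 3 Natural Parameter

In this section we reduce 3-SAT to CVC with a budget that is smaller than the number of clauses by a logarithmic factor. The saving comes from the following matrices.

**Lemma 1** (after [3]). *For every $d\ge1$ we can construct, in time $2^{O(d)}$, a $2^d\times d2^{d-1}$ matrix $A_d$ with entries in $\{-1,0,1\}$ such that the only vector with entries in $\{-1,0,1\}$ in its kernel is zero.*

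*Proof.* Set
$$A_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad A_{d+1}=\begin{pmatrix}A_d&A_d&I\\A_d&-A_d&0\end{pmatrix}.$$
The dimensions are as stated. Suppose that $(x,y,z)$ has entries in $\{-1,0,1\}$ and lies in the kernel of $A_{d+1}$. The lower rows give $A_dx=A_dy$, so the upper rows give $z=-2A_dx$. The entries of $z$ are therefore even, hence zero. Then $A_dx=A_dy=0$, and $x=y=0$ by induction. ∎

**Theorem 2.** *A 3-CNF formula with $m$ clauses can be transformed in polynomial time into an equivalent instance of CVC with $k=O(m/\log m)$. In particular, a $k^{o(k)}n^{O(1)}$ algorithm for CVC would falsify the ETH.*

*Proof.* Let $\varphi$ be the formula. Let $d$ be the least positive integer with $m\le d^22^d$, and put $t=d2^d$. Then $d=\Theta(\log m)$ and $t=O(m/\log m)$.

**Options and links.** Distribute the clauses into $t$ groups of at most $d$ clauses each. An *option* of group $i$ is an assignment to the variables of that group which satisfies its clauses. There are at most $8^d$ options per group, and we regard the option sets $\Omega_1,\dots,\Omega_t$ as disjoint. A *choice* is a set $S=\{\alpha_1,\dots,\alpha_t\}$ with $\alpha_i\in\Omega_i$.

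For each variable $x$, list the groups containing it, and create a *link* $e=(i,j,x)$ for every two consecutive groups $i,j$ in the list. Given a choice, put
$$z_e=\alpha_i(x)-\alpha_j(x)\in\{-1,0,1\}.$$
Then $\varphi$ is satisfiable if and only if some choice has $z=0$.

**Compression.** A group has at most $3d$ variables, so it lies in at most $6d$ links. Each link thus shares a group with fewer than $12d$ others. Greedily partition the links into $12d$ *matchings*, that is, classes in which no two links share a group.

A matching $M$ has at most $t/2=d2^{d-1}$ links, so we can give each of them its own column of $A_d$. For every row of $A_d$ and of $-A_d$, with entries $a_e$ in these columns, write the inequality
$$\sum_{e\in M}a_ez_e\ge0.\tag{1}$$
Over all matchings, this gives $12d\cdot2\cdot2^d=24t$ inequalities. By Lemma 1, they all hold if and only if $z=0$.

**Demands.** A *demand* is a pair $(R,b)$, where $R$ is a set of options. A set $S$ *meets* it if $|S\cap R|\ge b$.

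We express each inequality (1) as a demand. For a link $e=(i,j,x)\in M$ with $a_e=1$, put into $R$ the options of $i$ with $x=1$ and the options of $j$ with $x=0$. If $a_e=-1$, do the same with $i$ and $j$ exchanged. In either case, a choice contains exactly $1+a_ez_e$ of these options. Different links contribute disjoint sets, since $M$ is a matching. Hence a choice satisfies (1) exactly when it meets $(R,b)$, where $b$ is the number of nonzero $a_e$.

Add the $t$ demands $(\Omega_i,1)$. A set of at most $t$ options meets these exactly when it is a choice. So $\varphi$ is satisfiable if and only if some set of at most $t$ options meets all $25t$ demands. If some demand has $|R|<b$, we output a fixed No instance.

**Construction.** Create a free vertex for every option. For every demand $(R,b)$, create a vertex adjacent to $R$ with capacity $|R|-b$, and then force it. Set $k=26t$.

The forced vertices leave room for a set $S$ of at most $t$ options. The vertex of $(R,b)$ can leave its edges to $R\cap S$ to the options, but it must cover those to $R\setminus S$. It can do so exactly when $|R\setminus S|\le|R|-b$, that is, when $S$ meets the demand. The instance is therefore equivalent to $\varphi$.

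The graph has at most $t8^d+50t=m^{O(1)}$ vertices and is built in polynomial time. Since $k\log k=O(m)$, a $k^{o(k)}n^{O(1)}$ algorithm would decide $\varphi$ in time $2^{o(m)}$. ∎

## 4 pw-SETH Equivalences

We now turn to pathwidth, where we prove the following theorem of [14].

**Theorem 3.** *Fix $C\ge3$ and $\Delta\ge3$. The following are equivalent.*

- *For some $\varepsilon>0$, CVC has an $O^*((C+1-\varepsilon)^{\mathrm{pw}})$ algorithm on instances with capacities at most $C$.*
- *For some $\varepsilon>0$, CVC has an $O^*((\lfloor\Delta/2\rfloor+1-\varepsilon)^{\mathrm{pw}})$ algorithm on instances with degrees at most $\Delta$.*
- *The pw-SETH is false.*

The theorem follows by applying Lemmas 4 and 5, once with $r=C$ and once with $r=\lfloor\Delta/2\rfloor$.

**Lemma 4.** *Fix $r\ge1$ and $\varepsilon>0$. Suppose that CVC can be solved in time $O^*((r+1-\varepsilon)^{\mathrm{pw}})$ on instances with capacities at most $\max\{3,r\}$ and degrees at most $\max\{3,2r\}$. Then the pw-SETH is false.*

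*Proof.* We may assume $\varepsilon<1$. The words in $\{0,\dots,r\}^b$ have only $rb+1$ different sums. So some set $W$ of at least $(r+1)^b/(rb+1)$ words has a common sum. Put $g=\lfloor\log_2|W|\rfloor$, and fix the constant $b$ so large that
$$2^g>(r+1-\varepsilon)^b.\tag{2}$$

**Options and links.** Let $\varphi$ be a 3-CNF formula with a path decomposition of width $p$. Choose for each clause a bag containing its variables. Number the clauses so that their bags $B_1,\dots,B_m$, which may repeat, appear in order.

Merge the classes of the greedy coloring $g$ at a time. This partitions the variables into $\lceil(p+1)/g\rceil$ *tracks*, each of which has at most $g$ variables in any bag. A clause *visits* the at most three tracks that contain its variables.

An *option* of clause $i$ assigns values to all variables of $B_i$ in the tracks it visits, in a way that satisfies the clause. The set $\Omega_i$ of these options has size at most $8^g$. For each track $X$ and every two consecutive visitors $i<j$ of $X$, create a *link* $(i,j,X)$. Options $\alpha\in\Omega_i$ and $\beta\in\Omega_j$ *agree* on this link if they coincide on $B_i\cap B_j\cap X$.

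The formula is satisfiable if and only if we can choose one option per clause with agreement on every link. Indeed, a satisfying assignment restricts to such options. Conversely, the options that assign a variable $x\in X$ belong to the visitors $i$ of $X$ with $x\in B_i$. These visitors are consecutive, so agreement gives $x$ a single value.

**Construction.** Turn each $\Omega_i$ into a clique.

For each link $(i,j,X)$, fix an injection from the at most $2^g$ assignments of $B_i\cap B_j\cap X$ into $W$. For $\alpha\in\Omega_i\cup\Omega_j$, let $w(\alpha)$ be the word given to its restriction. For each coordinate $s\in[b]$, create a *star*. It has a *hub* of capacity $r$, adjacent to $r$ *left ports* $u_1,\dots,u_r$ and $r$ *right ports* $v_1,\dots,v_r$. Join

- each $\alpha\in\Omega_i$ to the left ports $u_\ell$ with $\ell\le w(\alpha)_s$;
- each $\beta\in\Omega_j$ to the right ports $v_\ell$ with $\ell>w(\beta)_s$.

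All options and ports are free. If $r=1$, we also force the hubs. With $N$ stars in total, set
$$k=\sum_{i=1}^m(|\Omega_i|-1)+(r+1)N.$$

**Completeness.** Suppose the chosen options agree on every link. Select all other options and all hubs. In each star, the two chosen options have a common value $a=w(\alpha)_s=w(\beta)_s$. Select their neighbors $u_1,\dots,u_a,v_{a+1},\dots,v_r$.

We have selected $k$ vertices. Each hub covers the edges to its $r$ unselected ports, and to its leaf if it has one. Every other edge has a selected free endpoint.

**Soundness.** Consider a solution of size at most $k$. It contains at least $|\Omega_i|-1$ vertices of each clique.

It also contains at least $r+1$ vertices of each star. If the hub is selected, it covers at most $r$ port edges, so at least $r$ ports are selected. If it is not, then $r\ge2$, and all $2r>r+1$ ports are selected.

These bounds add up to $k$, so all are tight. Each clique therefore omits exactly one option, and each star has exactly $r$ selected ports.

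Let $\alpha$ and $\beta$ be the omitted options at the two ends of a link. Their neighbors are all selected, so the $s$-th star gives
$$w(\alpha)_s+\bigl(r-w(\beta)_s\bigr)\le r.$$
Thus $w(\alpha)\le w(\beta)$ in every coordinate. The two words have the same sum, so they are equal, and $\alpha$ and $\beta$ agree on the link. Hence $\varphi$ is satisfiable.

**Degrees.** The hubs already satisfy the bounds in the statement. While some free vertex $y$ has degree at least $4$, replace it by a path $y'y_0y''$ of free vertices. Move two of its edges to $y'$ and the rest to $y''$, and increase $k$ by one.

This preserves the answer. Given an old solution, replace $y$ by $y',y''$ if it is selected, and add $y_0$ otherwise. Conversely, if a new solution contains at least two path vertices, replace them by $y$. If it contains fewer, it contains only $y_0$. The former edges of $y$ are then covered by their other endpoints, and we drop $y_0$.

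The new vertices have degrees $3$, $2$ and $\deg(y)-1$, and no other degree changes. In the end, every free vertex has degree and capacity at most $3$.

**Pathwidth and running time.** Let $H_i$ consist of $\Omega_i$, the left ports and hub leaves of the links starting at $i$, and the right ports of the links ending at $i$. Clause $i$ lies in at most six links, so $H_i$ has constant size. Its only outside neighbors are the hubs of these links. Both facts remain true after splitting, if the new vertices stay in $H_i$.

Let the $i$-th bag consist of $H_i$ and the hubs of all links $(h,j,X)$ with $h\le i\le j$. These bags form a path decomposition. Each track contributes at most one link to the $i$-th bag, except that the tracks visited by clause $i$ may contribute two. The width is therefore at most $(b/g)p+O(1)$.

The assumed algorithm now decides $\varphi$ in time $O^*(\gamma^p)$, where $\gamma=(r+1-\varepsilon)^{b/g}$. By (2), $\gamma<2$. ∎

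For the converse, we observe that the counters used in [14] for bounded degree also handle bounded capacity.

**Lemma 5.** *Fix $r\ge1$. If the pw-SETH is false, then for some $\varepsilon>0$, CVC can be solved in time $O^*((r+1-\varepsilon)^{\mathrm{pw}})$ on instances where every vertex satisfies $\min\{\operatorname{cap}(v),\lfloor\deg(v)/2\rfloor\}\le r$.*

*Proof.* Let $p$ be the width of the given decomposition, and assume $k\le n$. Assign each edge to a bag containing it, and sort the edges accordingly. If two vertices have the same color in the greedy coloring, all edges of one precede all edges of the other.

**A nondeterministic scan.** Keep one *counter* in $\{0,\dots,r\}$ per color and a *total* in $\{0,\dots,k\}$, all initially zero. For each edge in turn, guess its direction and update the counters of its two endpoints as follows.

Suppose the edge is the $i$-th one at $v$. Put $h=\lfloor\deg(v)/2\rfloor+1$. Let $\delta=1$ if the edge enters $v$, and $\delta=0$ otherwise. The counter changes from $a$ to $a'$, where:

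- if $i<h$, then $a'=a+\delta$;
- if $i=h$, we guess $a'$ subject to $a+\delta+a'\le\operatorname{cap}(v)$, and increment the total if $a+\delta+a'>0$;
- if $i>h$, then $a'=a-\delta$.

Reject if a value leaves its range, or if $a'\ne0$ after the last edge of $v$.

In an accepting run, every vertex starts and ends with counter zero. So at step $i=h$, the sum $a+\delta+a'$ is its in-degree. The orientation is thus feasible and has size at most $k$.

Conversely, such an orientation gives an accepting run. Each counter value counts the edges entering some $v$ among at most $\lfloor\deg(v)/2\rfloor$ of its edges, so it is at most $r$.

**The formula.** Fix a constant $b$. Pack the counters, $b$ at a time, into registers of $\lceil b\log_2(r+1)\rceil$ bits. Store the total in one more register of $O(\log n)$ bits. Each edge affects at most three registers.

Introduce Boolean variables for the initial contents of all registers, fixed by unit clauses. For each edge, introduce fresh variables for the new contents of the affected registers. The legal transitions form a relation on $O(\log n)$ variables, so polynomially many clauses exclude all illegal ones. Split each long clause into 3-clauses using the usual chain of auxiliary variables. The resulting formula is satisfiable exactly when the scan can accept.

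For each edge, take a bag containing the current variables of all registers and the fresh variables. Repeat this bag for each 3-clause of that step, adding the at most two chain variables of the clause. This gives a path decomposition of width at most
$$p\bigl(\log_2(r+1)+1/b\bigr)+O(\log n).$$

Suppose that 3-SAT can be solved in time $O^*((2-\eta)^{\mathrm{pw}})$, where $0<\eta<1$. Then our instance can be solved in time $O^*(\gamma^p)$ with $\gamma=(2-\eta)^{\log_2(r+1)+1/b}$. For large $b$, we have $\gamma<r+1$. ∎

## 5 Maximum Degree

It remains to match the degree bound of Theorem 3 on tree decompositions. Put $q=\lfloor\Delta/2\rfloor+1$, so that every in-degree is less than $2q$, and fix a prime $\pi>q$.

A sum of $q$ geometric sequences has $2q$ parameters, so we may hope to prescribe its first $2q$ terms. The next lemma does this modulo a power of $\pi$.

**Lemma 6.** *Let $f(0),\dots,f(2q-1)$ be integers with $f(i)\equiv\sum_{j=1}^qj^i\pmod\pi$. Given $N\ge1$ in unary, we can compute in polynomial time integers $\lambda_j,\theta_j$, for $j\in[q]$, such that*
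$$f(i)\equiv\sum_{j=1}^q\lambda_j\theta_j^{\,i}\pmod{\pi^N}\qquad(0\le i<2q).$$

*Proof.* Start from $\lambda_j=1$ and $\theta_j=j$, which work modulo $\pi$. We will keep these residues modulo $\pi$.

Suppose the current values work modulo $\pi^s$. Adding $\pi^sx_j$ to $\lambda_j$ and $\pi^sy_j$ to $\theta_j$ changes the $i$-th sum by
$$\pi^s\sum_{j=1}^q\bigl(x_j\,j^i+y_j\,i\,j^{i-1}\bigr)\pmod{\pi^{s+1}}.$$
All current errors are multiples of $\pi^s$. We can therefore cancel them modulo $\pi^{s+1}$, provided these $2q$ linear forms in $(x,y)$ are independent over $\mathbb F_\pi$.

A linear dependence among the forms is a polynomial $P$ of degree less than $2q$ with $P(j)=P'(j)=0$ for all $j\in[q]$. Such a polynomial has $q$ distinct double roots, so it is zero. After $N-1$ rounds we are done. ∎

**Theorem 7.** *For each fixed $\Delta\ge3$, CVC on graphs with degrees at most $\Delta$ can be solved in time $O^*((\lfloor\Delta/2\rfloor+1)^{\mathrm{tw}})$.*

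*Proof.* Let $G=(V,E)$ have $n$ vertices, and assume $k\le n$.

**Weights.** Give a vertex $v$ of in-degree $i$ the score
$$s_v(i)=\begin{cases}n+1&\text{if }i=0,\\ n&\text{if }1\le i\le\operatorname{cap}(v),\\ 0&\text{otherwise.}\end{cases}$$
A feasible orientation has total score $n^2+n$ minus its size. An infeasible one scores at most $(n-1)(n+1)<n^2$. So the answer is Yes exactly when the maximum total score $s^*$ is at least $n^2+n-k$.

Put $M=2^{|E|}\pi^n+1$. Let $f_v(i)$ be the least integer that is at least $M^{s_v(i)}$ and congruent to $\sum_{j=1}^qj^i$ modulo $\pi$. Then $f_v(i)\le\pi M^{s_v(i)}$. Hence the sum over all orientations
$$Z=\sum_O\prod_{v\in V}f_v(\operatorname{indeg}_O(v))$$
satisfies $M^{s^*}\le Z<M^{s^*+1}$, and it suffices to compute $Z$. We do so modulo $\pi^N$, for a polynomially bounded $N$ with $\pi^N>M^{n^2+n+1}>Z$.

**From orientations to colorings.** Apply Lemma 6 to each $f_v$, obtaining numbers $\lambda_{v,j}$ and $\theta_{v,j}$. Expanding the product gives, modulo $\pi^N$,
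$$Z\equiv\sum_{\sigma:V\to[q]}\ \prod_{v}\lambda_{v,\sigma(v)}\sum_O\prod_v\theta_{v,\sigma(v)}^{\operatorname{indeg}_O(v)}
=\sum_{\sigma:V\to[q]}\ \prod_v\lambda_{v,\sigma(v)}\prod_{uv\in E}\bigl(\theta_{u,\sigma(u)}+\theta_{v,\sigma(v)}\bigr).$$
The last equality holds because an orientation picks one endpoint of each edge.

**Dynamic program.** The final expression has one factor per vertex and one per edge. At each node of a nice tree decomposition, we store one entry per coloring of the bag. The entry sums, over all colorings of the vertices forgotten in the subtree, the product of the factors of those vertices and of the edges introduced in the subtree. The entries are computed as follows.

- A leaf stores $1$.
- Introducing a vertex copies the child's entry.
- Introducing an edge multiplies the child's entry by the factor of that edge.
- Forgetting $v$ sums the child's entries over the colors $j$ of $v$, with coefficients $\lambda_{v,j}$.
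- A join multiplies the two children's entries, since the subtrees share no edge and no vertex outside the bag.

The root stores $Z$ modulo $\pi^N$. Each node takes $O(q^{\mathrm{tw}+1})$ operations on numbers of polynomial length. ∎

## 6 Conclusion

We have reproved the three principal results of [14] by direct arguments. We have not addressed its further results on other parameters or on planar graphs.

Two of the arguments may be useful elsewhere. Constant-sum words should simplify other pathwidth reductions whose gadgets enforce only inequalities. The algorithm of Section 5 uses nothing about the scores beyond their being polynomially bounded non-negative integers, so it maximizes any such function of the in-degrees that is a sum over the vertices.

In view of the announced refutations of the ETH, it would be interesting to know whether the optimality of $k^{O(k)}$ can be based on a different hypothesis.
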